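\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ubar}[1]{\underline{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\KS}{\mathcal{K}_{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\ex}{ex}

\title{\textbf{The Extreme Points of Convex Function Intervals: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

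\maketitle

\begin{abstract}
\citet{AU} characterize the extreme points of \emph{convex function intervals}: sets of convex functions that lie between two convex bounds and have slopes in a given range. This paper gives a short and elementary proof of their theorem at full strength. The proof rests on two perturbations: (i) a \emph{cubic} in the slope, which shows that an extreme point is piecewise affine away from the bounds; and (ii) a \emph{tent}, which shows that every kink away from the bounds lies on a tangent to the upper bound. Once unused slope is counted as a kink at an endpoint of the domain, the four conditions of the theorem can be read off from this rule.
\end{abstract}

\section{Introduction}

This paper revisits the extreme points of \emph{convex function intervals} (CFIs). A CFI consists of the convex functions on a compact interval whose graphs lie between two given convex functions and whose slopes stay in a given range. \citet{AU} introduce these sets and show that they describe what is feasible in screening, delegation, contest and persuasion problems. Their central result, restated as Theorem~\ref{thm:ext}, says that an extreme point coincides with one of the two bounds except on countably many affine segments, each of which is held in place in one of four ways.

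The difficult half of the theorem is necessity, which they prove in two stages. To show that an extreme point is piecewise affine, they build a perturbation from Bregman divergences and a convex envelope, determine the shape of that envelope, and check convexity at each junction. To constrain the affine pieces, they then go through eight subcases with three further perturbations.

Three observations remove most of this work. First, if all functions are continued outside the domain with the two extreme slopes, the slope constraints become part of \emph{convexity}, and an endpoint of the domain can be a kink like any other point. Second, a small perturbation whose derivative is a Lipschitz \emph{function of the slope} preserves convexity automatically. Taking this function to be a cubic shows that, away from the bounds, the slope of an extreme point locally takes at most three values, because a cubic has at most three roots. Third, it is easier to examine one \emph{kink} at a time than one segment at a time. The two halves of a tent centered at a kink can be built independently, by the same rule, so there are no combinations of cases to enumerate.

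The resulting proof takes about two pages and uses only the basic properties of one-sided derivatives of convex functions. It also yields a more compact form of the characterization (Corollary~\ref{cor:kinks}).

\subsection{Discussion of the Literature}

\paragraph{Extreme points and majorization.}
Theorem~\ref{thm:ext} is due to \citet{AU}, and theirs is the only earlier proof of the full statement that I know of. The tents used below are variants of their piecewise affine perturbations, and the proof of sufficiency is a condensed version of theirs. The special cases given by one-sided majorization constraints go back to \citet{KMS21} and, for mean-preserving contractions, also to \citet{ABSY}. \citet{KMS26} give simpler proofs of the one-sided results. I know that paper only through its abstract, so I cannot exclude some overlap in technique.

\paragraph{Perturbations of monotone and convex functions.}
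The cubic has close relatives. As I recall their argument, \citet{KMS21} perturb a monotone function by a zigzag function of itself, with a parameter tuned to preserve the integral. The cubic is a polynomial substitute for that zigzag. Splitting a function into monotone Lipschitz transforms of itself is standard in the theory of comonotonicity \citep{Denneberg}. In terms of second derivatives, the perturbation reweights a measure without changing its mass or its mean. This is the classical device for moment sets \citep{Winkler}, and \citet{Wang} uses it for multidimensional mean-preserving contractions. Finally, a kink at an endpoint is the analogue of a boundary atom in the familiar correspondence between distributions and their integrated distribution functions. The contribution here is to combine these devices so that the two-sided, slope-constrained theorem needs neither convex envelopes nor separate perturbations at the boundary. No result from the works in this subsection is used in the proof.

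\section{The Structure of Extreme Points}

\subsection{Notation and Definitions}

\subsubsection{Mathematical Preliminaries}

Normalize the domain to $X=[0,1]$ and fix a compact interval $S=[\ubar{s},\bar{s}]$. Let $\KS$ be the set of continuous convex functions on $X$ whose subgradients at points of $(0,1)$ all lie in $S$. Every $v\in\KS$ is continued to $\R$ by
\begin{equation}\label{eq:rays}
    v(x)=v(0)+\ubar{s}\,x \quad\text{for } x<0,
    \qquad
    v(x)=v(1)+\bar{s}\,(x-1) \quad\text{for } x>1.
\end{equation}
A function on $X$ belongs to $\KS$ exactly when its continuation \eqref{eq:rays} is convex on $\R$. The one-sided derivatives $\partial_{-}v$ and $\partial_{+}v$ always refer to the continuation, so that $\partial_{-}v(0)=\ubar{s}$ and $\partial_{+}v(1)=\bar{s}$. A point $x\in X$ is a \emph{kink} of $v$ if $\partial_{-}v(x)<\partial_{+}v(x)$. In particular, $0$ is a kink unless $v$ starts with slope $\ubar{s}$, and $1$ is a kink unless $v$ ends with slope $\bar{s}$.

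The following textbook facts are used without comment \citep[Sections 23 and 24]{Rockafellar}. If $v\colon\R\to\R$ is convex and $x<y$, then
\begin{equation*}
    \partial_{-}v(x)\le\partial_{+}v(x)\le\frac{v(y)-v(x)}{y-x}\le\partial_{-}v(y).
\end{equation*}
The function $\partial_{+}v$ is right-continuous and has $v$ as an indefinite integral. Conversely, an indefinite integral of a non-decreasing function is convex.

\subsubsection{Convex Function Intervals and Their Segments}

\begin{definition}[Convex function interval]
Given $\ubar{u},\bar{u}\in\KS$ with $\ubar{u}\le\bar{u}$, the associated CFI is $\U=\{u\in\KS \mid \ubar{u}\le u\le\bar{u}\}$.
\end{definition}

A function $u\in\U$ is an \emph{extreme point}, written $u\in\ex(\U)$, if $u\pm h\in\U$ implies $h=0$. The standing assumption of \citet{AU} is in force here too.

\begin{assumption}\label{assu:diff}
The restriction of $\bar{u}$ to $X$ is differentiable.
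\end{assumption}

Thus $\bar{u}$ can have kinks only at $0$ and $1$.

\begin{definition}[Slack points and segments]
Fix $u\in\U$ and let $\gamma=\min\{u-\ubar{u},\,\bar{u}-u\}$.
\begin{enumerate}[(i)]
    \item A point $x\in X$ is \emph{slack} if $\gamma(x)>0$.
    \item A \emph{segment} is an interval $[a,b]\subseteq X$ with $a<b$ such that $u$ is affine on $[a,b]$ and every point of $(a,b)$ is slack. Its \emph{slope} is the slope of $u$ on it. It is \emph{maximal} if no other segment contains it.
    \item A segment with slope $s$ is \emph{tangent} if it has an endpoint $y$ at which $u(y)=\bar{u}(y)$ and $s\in\{\partial_{-}\bar{u}(y),\partial_{+}\bar{u}(y)\}$.
    \item Given a collection $\X$ of segments, an endpoint $x$ of a member of $\X$ is \emph{anchored} if $u(x)=\ubar{u}(x)$ or if that member is adjacent at $x$ to a tangent member of $\X$.
\end{enumerate}
\end{definition}

\subsection{Characterization of Extreme Points}

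\begin{theorem}[\citealp{AU}, Theorem 1]\label{thm:ext}
Let $\U$ be a CFI and $u\in\U$. Then $u\in\ex(\U)$ if and only if $u$ has a countable, possibly empty, collection $\X$ of maximal segments with the following properties.
\begin{enumerate}
    \item Every slack point lies in a member of $\X$.
    \item Every $[a,b]\in\X$, with slope $s$, satisfies at least one of these conditions:
    \begin{enumerate}[(a)]
        \item $[a,b]$ is tangent.
        \item Both $a$ and $b$ are anchored.
        \item $a=0$, $s=\ubar{s}$ and $b$ is anchored; or $b=1$, $s=\bar{s}$ and $a$ is anchored.
        \item $a=0$, $\gamma(0)=0$ and $b$ is anchored; or $b=1$, $\gamma(1)=0$ and $a$ is anchored.
    \end{enumerate}
\end{enumerate}
\end{theorem}

Section~\ref{sec:sketch} outlines the argument, and Appendix~\ref{app:proof} gives it in full.

\begin{remark}
The conditions carry the same labels as in the original. By \eqref{eq:rays}, the set $\{\partial_{-}\bar{u}(y),\partial_{+}\bar{u}(y)\}$ equals $\{\bar{u}'(y)\}$ for $y\in(0,1)$, $\{\ubar{s},\partial_{+}\bar{u}(0)\}$ for $y=0$, and $\{\partial_{-}\bar{u}(1),\bar{s}\}$ for $y=1$. These are the three cases of the original condition (a). In (b), adjacency is understood at the endpoint under consideration, as it is in the original proof.
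\end{remark}

\subsubsection{Interpretation of the Conditions}

The proof shows that conditions (a)--(d) come down to one rule about kinks.

\begin{corollary}[Kink rule]\label{cor:kinks}
A function $u\in\U$ is extreme if and only if:
\begin{enumerate}[(i)]
    \item some point of $X$ is not slack;
    \item $u$ consists of finitely many affine pieces on each compact interval of slack points; and
    \item every slack kink of $u$ is an endpoint of a tangent maximal segment.
\end{enumerate}
\end{corollary}

As an illustration, take the screening interval of \citet{AU}, in which $S=[0,1]$, $\bar{u}(x)=x$ and $\ubar{u}(0)=0$. Here $u$ is a buyer's indirect utility, its slope is the probability of trade, and $\ubar{u}$ is the value of the outside option. On a tangent segment one would have $u=\bar{u}$ or $u=0\le\ubar{u}$, so there are no tangent segments, and an extreme point has no slack kinks. At interior types, this says that the allocation cannot jump where utility is strictly between its bounds. At $x=1$, it says that the highest types trade with probability one whenever $\ubar{u}(1)<u(1)<1$.

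\subsubsection{Sketch of the Proof of Theorem~\ref{thm:ext}}\label{sec:sketch}

Let $u$ be extreme, and suppose that its slope runs from $p$ to $q$ on a compact interval of slack points. Perturb $u$ on that interval in the direction $h$ given by
\begin{equation*}
    h'=(u'-p)(q-u')(u'-c),
\end{equation*}
where $c$ is chosen so that $h$ vanishes at both ends. For small $\varepsilon$, the slopes of $u\pm\varepsilon h$ are non-decreasing functions of $u'$, so both functions are feasible. Hence $h=0$ and $u'\in\{p,c,q\}$.

Next, suppose that a slack kink $z$ touches no tangent segment. On each side of $z$, either $u$ never meets a bound and can be shifted vertically, or the neighboring segment ends at another kink and can be pivoted about it. So $u(z)$ can be moved both up and down, which is impossible. Conditions (a)--(d) follow by applying this to the endpoints of each segment.

\section{Concluding Remarks}

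The proof shows what the differentiability of $\bar{u}$ is for: it makes every segment that meets $\bar{u}$ inside the domain tangent. Without it, the statement itself would have to change. For example, let $S=[-1,1]$, $\ubar{u}=-1/4$, $\bar{u}(x)=\lvert x-1/2\rvert$ and $u(x)=(x-1/2)/2$. If $u\pm h\in\U$, then $h$ is affine and vanishes at $0$ and $1/2$, so $u$ is extreme. Yet $1$ is a slack kink and no segment is tangent. An extension to non-differentiable upper bounds must therefore account for affine pieces that pivot about a kink of $\bar{u}$.

\clearpage
\appendix

\begin{center}
    \Large\textbf{Mathematical Appendix}
\end{center}

\section{Proof of Theorem~\ref{thm:ext}}\label{app:proof}

\subsection{Preliminaries}

Fix $u\in\U$. The reflection $x\mapsto1-x$, which replaces $S$ by $-S$, preserves all the definitions. Every statement about left endpoints therefore has a mirror image for right endpoints.

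\begin{lemma}\label{lem:contact}
Let $[a,b]$ be a non-tangent segment with slope $s$, and suppose that $\gamma(a)=0$. Then $a$ is a kink of $u$ and $\partial_{+}\gamma(a)>0$. If, moreover, $u(a)=\bar{u}(a)$, then $a=0$ and $s<\partial_{+}\bar{u}(0)$.
\end{lemma}

\begin{proof}
The inequalities $\ubar{u}\le u\le\bar{u}$ hold on all of $\R$. If $u(a)=\ubar{u}(a)$, then
\begin{equation*}
    \partial_{-}u(a)\le\partial_{-}\ubar{u}(a)\le\partial_{+}\ubar{u}(a)<s,
\end{equation*}
where the last inequality holds because $\ubar{u}$ is convex and $\ubar{u}<u$ on $(a,b)$. If $u(a)=\bar{u}(a)$, then
\begin{equation*}
    \partial_{-}\bar{u}(a)\le\partial_{-}u(a)\le s\le\partial_{+}\bar{u}(a),
\end{equation*}
and $s$ differs from both outer terms because the segment is not tangent. So $a$ is a kink of $\bar{u}$. Assumption~\ref{assu:diff} forces $a=0$, and then $\partial_{-}u(0)=\partial_{-}\bar{u}(0)<s<\partial_{+}\bar{u}(0)$.

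In both cases $a$ is a kink of $u$. Also, each of $u-\ubar{u}$ and $\bar{u}-u$ that vanishes at $a$ has a positive right derivative there, so $\partial_{+}\gamma(a)>0$.
\end{proof}

\subsection{The Proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
\framebox{$\Rightarrow$} Let $u\in\ex(\U)$. The functions $u\pm\varepsilon h$ both lie between $\ubar{u}$ and $\bar{u}$ as soon as $\varepsilon\lvert h\rvert\le\gamma$. Hence, for any function $h$ on $X$ and any constant $C$,
\begin{equation}\label{eq:test}
    \lvert h\rvert\le C\gamma
    \ \text{ and }\
    u\pm\varepsilon h\in\KS \text{ for all small } \varepsilon>0
    \quad\Longrightarrow\quad h=0.
\end{equation}
Taking $h=1$ shows that $\gamma$ vanishes somewhere on $X$.

\medskip\noindent
\textbf{Step 1 (the cubic):} \emph{On any interval $[a,b]$ of slack points, $u$ consists of at most three affine pieces.}

Assume $a<b$, and write $u'=\partial_{+}u$, $p=\partial_{+}u(a)$ and $q=\partial_{-}u(b)$. For $c\in[p,q]$, let
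\begin{equation*}
    \phi(t)=(t-p)(q-t)(t-c)\,\mathbf{1}_{[p,q]}(t),
    \qquad
    h(x)=\int_{0}^{x}\phi\bigl(u'(y)\bigr)\,\diff y .
\end{equation*}
The integrand vanishes outside $[a,b]$. The number $h(b)$ is affine in $c$, non-negative for $c=p$ and non-positive for $c=q$. Choose $c$ so that $h(b)=0$. Then $h$ vanishes outside $[a,b]$. Since $\gamma$ has a positive minimum on $[a,b]$, it follows that $\lvert h\rvert\le C\gamma$ for some $C$.

The function $\phi$ is Lipschitz and vanishes at $\ubar{s}$ and $\bar{s}$. For small $\varepsilon$, the maps $t\mapsto t\pm\varepsilon\phi(t)$ are therefore non-decreasing and send $S$ into $S$. So $u'\pm\varepsilon\phi(u')$ is non-decreasing with values in $S$, which gives $u\pm\varepsilon h\in\KS$. By \eqref{eq:test}, $h=0$. The right-continuous function $\phi(u')$ thus vanishes on $[a,b)$, that is, $u'\in\{p,c,q\}$ there. This proves the claim.

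\medskip
Let $\X$ be the collection of all maximal segments. Two segments with overlapping interiors merge into one. Hence every segment lies in a maximal one, namely the closure of the union of the segments containing it. The members of $\X$ also have disjoint interiors, so $\X$ is countable. The slack points form an open subset of $X$, so by Step 1 each slack point $z$ is the right endpoint of a segment if $z>0$, and the left endpoint of a segment if $z<1$. This gives property 1. For $z\in(0,1)$, these two segments merge exactly when $z$ is not a kink. Therefore,
\begin{equation}\label{eq:ends}
    \text{a slack point of $(0,1)$ is an endpoint of a member of $\X$ if and only if it is a kink.}
\end{equation}

\medskip\noindent
\textbf{Step 2 (the tent):} \emph{Every slack kink $z\in[0,1]$ of $u$ is an endpoint of a tangent member of $\X$.}

Suppose not, and define $h$ on $(-\infty,z]$ as follows. If $\gamma>0$ on $[0,z]$, put $h=1$. Otherwise $z>0$, so $z$ is the right endpoint of some $[a,z]\in\X$, which is not tangent. In that case put
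\begin{equation*}
    h(x)=\frac{\max\{x-a,0\}}{z-a}.
\end{equation*}
The point $a$ is then a kink of $u$. Indeed, if $\gamma(a)=0$, this is Lemma~\ref{lem:contact}. If $\gamma(a)>0$, then $\gamma$ is positive on $[a,z]$ but not on $[0,z]$, so $a>0$ and \eqref{eq:ends} applies.

Under either definition, $0\le h\le C\gamma$ on $[0,z]$ for some $C$. For $h=1$ this follows from compactness. For the second definition it holds because $\gamma$ is continuous and positive on $(a,z]$, and $\gamma(a)>0$ or $\partial_{+}\gamma(a)>0$ by Lemma~\ref{lem:contact}.

Define $h$ on $[z,\infty)$ by the mirror-image rule. Then $h(z)=1$ and $\lvert h\rvert\le C\gamma$ on $X$ for some $C$. The function $h$ is continuous and piecewise affine, and it changes slope at no more than three points, all of them kinks of $u$. For small $\varepsilon$, the slope of $u\pm\varepsilon h$ still jumps upward at these points, so $u\pm\varepsilon h$ is convex on $\R$. Since $h$ is constant on $(-\infty,0]$ and on $[1,\infty)$, the functions $u\pm\varepsilon h$ satisfy \eqref{eq:rays}, and so belong to $\KS$. This contradicts \eqref{eq:test}.

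\medskip\noindent
\textbf{Step 3:} \emph{Property 2 holds.}

Let $[a,b]\in\X$ be non-tangent, with slope $s$, and suppose that $a$ is not anchored. Then $u(a)=\bar{u}(a)$ or $a$ is slack. In the first case $a=0$ by Lemma~\ref{lem:contact}. In the second, $a$ is not a kink by Step 2, so $a=0$ by \eqref{eq:ends}, and $s=\ubar{s}$. Together with the mirror image, this shows:
\begin{align}
    a \text{ not anchored} &\ \Longrightarrow\ a=0, \text{ and } u(0)=\bar{u}(0) \text{ or } s=\ubar{s}; \label{eq:left}\\
    b \text{ not anchored} &\ \Longrightarrow\ b=1, \text{ and } u(1)=\bar{u}(1) \text{ or } s=\bar{s}. \label{eq:right}
\end{align}
If both endpoints are anchored, (b) holds. If exactly one is, \eqref{eq:left} or \eqref{eq:right} gives (c) or (d). If neither is, then $[a,b]=X$ and $u>\ubar{u}$ on $X$. As $\gamma$ vanishes somewhere, $u$ meets $\bar{u}$ at $0$ or $1$, say at $0$. Lemma~\ref{lem:contact} gives $s<\partial_{+}\bar{u}(0)$. Hence $s<\bar{s}$ and $u(1)<\bar{u}(1)$, contrary to \eqref{eq:right}.

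\medskip\noindent
\framebox{$\Leftarrow$} Let $\X$ be any collection of segments, maximal or not, with properties 1 and 2, and let $u\pm h\in\U$. Then $\lvert h\rvert\le\gamma$, so by property 1 it suffices to show that $h=0$ on each member of $\X$. On such a member $u$ is affine, so $h$ and $-h$ are both convex and $h$ is affine. If its slope $s$ is $\ubar{s}$ or $\bar{s}$, then $h$ is constant on it, because $s\pm h'\in S$.

Consider a member that is tangent at $y$, so that $h(y)=0$. Either $s\in\{\ubar{s},\bar{s}\}$, or $s$ is the derivative of $\bar{u}\vert_{X}$ at $y$, in which case $\lvert h(x)\rvert\le\bar{u}(x)-u(x)=o(\lvert x-y\rvert)$ along the segment. Either way $h$ is constant, hence zero, on this member.

It follows that $h$ vanishes at every anchored endpoint. Under (b) or (d), $h$ is affine on $[a,b]$ and vanishes at both ends. Under (c), it is constant on $[a,b]$ and vanishes at one end. Thus $h=0$, and $u\in\ex(\U)$.
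\end{proof}

\section{Proof of Corollary~\ref{cor:kinks}}

An extreme point satisfies (i) by \eqref{eq:test}, (ii) by Step 1, and (iii) by Step 2. Conversely, the construction of $\X$ and Step 3 use nothing about $u\in\U$ beyond (i)--(iii). These conditions therefore imply properties 1 and 2 of Theorem~\ref{thm:ext}, and hence that $u$ is extreme. \qed

\end{document}
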